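\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dual}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Var}{Var}
\newtheorem{discr}{Discretization}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]

\title{\Large\bf Sharp nonsmooth data estimates for the L1 scheme for fractional wave equations: arbitrary time grids and time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the L1 scheme for fractional wave equations of order $1<\alpha<2$ has temporal accuracy $\mathcal O(\tau^{3-\alpha})$ at positive times for data in $L^2(\Omega)$. The time grid is arbitrary, $\tau$ is its largest step, and the diffusion coefficient may depend on space and time. The initial velocity and the source term require no relation between $\tau$ and the spatial mesh size $h$. The initial value contributes one extra term, $\exp(-ch^2t/\tau^{\alpha+1})$, for which we give a lower bound of the same form. We also determine the exact Sobolev regularity of the initial value that makes the full order unconditional.
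\end{abstract}

\section{Introduction}
Fix $1<\alpha<2$, $T>0$ and a convex polytope $\Omega\subset\mathbb R^d$, $d\le3$. We study the problem
\begin{equation}\label{eq:model}
 \D^{\alpha-1}(u'-u_1)(t)-\operatorname{div}\big(a(\cdot,t)\nabla u(t)\big)=f(t),\quad 0<t\le T,\qquad u(0)=u_0,
\end{equation}
with homogeneous Dirichlet conditions. Here $\D^{\alpha-1}$ is the Riemann--Liouville derivative, and the matrix $a\in C^\infty([0,T];W^{1,\infty}(\Omega)^{d\times d})$ is symmetric and uniformly positive definite.

For orders below one, the L1 scheme is well understood with nonsmooth data \cite{JLZa} and on graded grids \cite{SOG,KM}. Time-dependent coefficients have also been treated in that range, for finite elements \cite{Mus} and for convolution quadrature \cite{JLiZ}.

For $1<\alpha<2$ the L1 scheme is a method of Crank--Nicolson type. Sun and Wu \cite{SW} introduced it and obtained the order $3-\alpha$ for smooth solutions. Luo, Li and Xie \cite{LLX} analyzed its Petrov--Galerkin form with a nonsmooth source. A collocation variant on nonuniform grids was studied by Shen, Stynes and Sun \cite{SSS} for graded grids and by Sun, Chen and Zhao \cite{SCZ} for nondecreasing steps, under regularity assumptions that exclude general $L^2$ data. Lyu and Vong \cite{LV} built a different scheme from two L1 formulas for derivatives of order $\alpha/2$. Cen, Ou and Vong \cite{COV} recently extended that scheme to $u_1\in L^2(\Omega)$ on graded grids, with $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$. Other methods are analyzed in \cite{MM,JLZb}.

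The closest result is due to Li, Wang and Xie \cite[Theorem 4.2]{LWX}. They proved the order $3-\alpha$ for $u_0,u_1\in L^2(\Omega)$ and $f\in W^{1,1}(0,T;L^2(\Omega))$ under three hypotheses: the time grid is uniform, $a$ is the identity, and $\tau^\alpha/h^2$ is bounded. They posed the removal of the first two as open problems. We know of no subsequent solution.

This paper removes the first two hypotheses together and replaces the third by the sharp one. For $f=0$, Theorem~\ref{thm:main} gives, on every time grid and in $L^2(\Omega)$-norms,
\[
 \nm{u(t_n)-U_n}\lesssim\Big(\Big(\frac{\tau}{t_n}\Big)^{3-\alpha}+\frac{h^2}{t_n^{\alpha}}\Big)\big(\nm{u_0}+t_n\nm{u_1}\big)+\exp\Big(-\frac{ch^2t_n}{\tau^{\alpha+1}}\Big)\nm{u_0}.
\]
Theorems \ref{thm:main} and \ref{thm:sharp} have the following consequences at a fixed positive time.
\begin{itemize}
\item The estimates for $u_1$ and $f$ are unconditional. The factors $|\ln h|$ and (at $\alpha=3/2$) $|\ln\tau|$ of \cite{LWX} are absent.
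\item For $u_0\in L^2(\Omega)$ the full order holds if $\tau^{\alpha+1}|\ln\tau|\le c_0h^2$. On uniform grids this is necessary, up to the value of $c_0$.
\item For $u_0\in\dot H^r(\Omega)$ the full order holds for all grids and all $h$ if and only if $r\ge2(3-\alpha)/(\alpha+1)$.
\end{itemize}
If $a$ does not depend on $t$, a simple correction makes the order unconditional for all $L^2$ data (Theorem~\ref{thm:corr}).

The discrete Laplace transform used in \cite{LWX} is unavailable here. We split the error into pieces, each generated on an interval of length $\mathcal O(\tau)$. A local energy estimate bounds each piece at later times by a weak norm, and duality bounds that norm. This adapts to the time variable the idea behind the interior estimates of Nitsche and Schatz \cite{NS}. Energy and duality arguments for rough data, and the weak damping of the Crank--Nicolson method, are classical for parabolic problems \cite{LR,Tho}. The basic energy identity for the L1 scheme comes from \cite{LLX,LWX}.

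Section~\ref{sec:pre} collects notation and inequalities. Section~\ref{sec:ode} analyzes the scheme for a system of fractional ordinary equations. Section~\ref{sec:full} treats \eqref{eq:model}, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}
Put $\gamma=\alpha-1$. For real $\beta$, let $\D^\beta$ be the Riemann--Liouville operator of order $\beta$ on distributions vanishing for $t<0$. Its mirror image with base point $1$ is $\D_{1-}^\beta$. Functions on $(0,1)$ with values in a real Hilbert space $X$ are extended by zero, and $\Var v$ is the total variation of the extension. A prime denotes the derivative inside $(0,1)$. With $\dual{\cdot,\cdot}$ the pairing of $L^2(0,1;X)$ and $\widehat v$ the unitary Fourier transform, set
\[
 [v]^2=\int_{\mathbb R}|\xi|^\gamma\nm{\widehat v(\xi)}^2\,d\xi,\qquad [F]^*=\sup_{[v]\le1}\dual{F,v}.
\]
Since $\gamma/2<1/2$, these are norms of $H^{\gamma/2}(0,1;X)$ and its dual. We use the following standard facts \cite{ER,LM}, valid for intervals $I$, points $s$ and operator-valued Lipschitz functions $N$:
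\begin{gather}
 \dual{\D^\gamma v,v}=\cos(\gamma\pi/2)[v]^2,\qquad[\D^\gamma v]^*\le[v],\label{eq:coer}\\
 [\one_Iv]\lesssim[v],\qquad[Nv]\lesssim\nm N_{W^{1,\infty}}[v],\qquad\nm{|t-s|^{-\gamma/2}v}_{L^2}\lesssim[v].\label{eq:mult}
\end{gather}
The constants in this section depend only on $\alpha$. The last inequality, which is Hardy's, implies
\begin{equation}\label{eq:hardy}
\begin{gathered}
 \nm v_{L^2(I)}\lesssim|I|^{\gamma/2}[v],\qquad\nm v_{L^1(I)}\lesssim|I|^{\alpha/2}[v],\\
 [\one_IF]^*\lesssim|I|^{\alpha/2}\nm F_{L^\infty(I)},\qquad[F]^*\lesssim\nm{t^{\gamma/2}F}_{L^2}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:bv}
We have $[v]^2\lesssim\nm v_{L^\infty}\nm v_{L^1}^{1-\gamma}(\Var v)^\gamma$. In particular, $[v]\lesssim|I|^{1-\alpha/2}\Var v$ if $v$ is supported in $I$.
\end{lem}
\begin{proof}
The quantity $[v]^2$ is a constant multiple of $\int_0^\infty s^{-1-\gamma}\nm{v(\cdot+s)-v}_{L^2(\mathbb R)}^2\,ds$. The squared norm is at most $2\nm v_{L^\infty}\min\{s\Var v,2\nm v_{L^1}\}$. Integrating gives the claim.
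\end{proof}

A grid is any finite sequence $0=t_0<t_1<\cdots$ ending at the right endpoint of the time interval. Its cells are $I_j=(t_{j-1},t_j)$, with lengths $\tau_j\le\tau$. The operator $Q$ replaces a function by its mean on each cell. A bar, as in $\bar A$, replaces it by its midpoint value on each cell.

\begin{lem}\label{lem:cons}
If $v$ is supported in $[0,s]$, $\tau\le s\le1$, and $z$ is Lipschitz on $[0,1]$, then
\[
 |\dual{\D^\gamma v,z-Qz}|\lesssim\tau^{(3-\alpha)/2}s^{1/2}[v]\,\nm{z'}_{L^\infty}.
\]
\end{lem}
\begin{proof}
Let $\nm{z'}_{L^\infty}=1$, and let $b$ be the first node not less than $\min\{2s,1\}$. The function $w=\one_{(0,b)}(z-Qz)$ satisfies $\nm w_{L^\infty}\le\tau$, $\nm w_{L^1}\lesssim\tau s$ and $\Var w\lesssim s$. Hence $[w]^2\lesssim\tau^{3-\alpha}s$, and \eqref{eq:coer} bounds the contribution of $(0,b)$.

For $b<t<1$ we have $\nm{(\D^\gamma v)'(t)}\lesssim t^{-1-\alpha}\nm v_{L^1}\lesssim t^{-1-\alpha}s^{\alpha/2}[v]$. Since $z-Qz$ has zero cell means, $(b,1)$ contributes at most $C\tau^2s^{-\alpha/2}[v]\le C\tau^{(3-\alpha)/2}s^{1/2}[v]$.
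\end{proof}

\section{Discretization of a fractional ordinary system}\label{sec:ode}
Let $H$ be a finite-dimensional real Hilbert space. Let $A(t)$ be a smooth family of symmetric positive definite operators on $H$ such that
\begin{equation}\label{eq:A}
 T^k\nm{A^{(k)}(t)v}\le L_k\nm{A(s)v}\qquad(s,t\in[0,T],\ v\in H,\ k\ge0).
\end{equation}
In this section all constants depend only on $\alpha$ and finitely many $L_k$. They are independent of the grid, of $\dim H$ and of $\Lambda:=\nm{A(0)}$. Consider
\begin{equation}\label{eq:ode}
 \D^\gamma(y'-y_1)+Ay=f,\qquad y(0)=y_0.
\end{equation}

\begin{discr}\label{d:ode}
Find a continuous piecewise linear $Y$ with $Y(0)=y_0$ and
\[
 Q\D^\gamma(Y'-y_1)+\bar AQY=Qf.
\]
\end{discr}
With $Y_j=Y(t_j)$, $\delta_0=y_1$ and $\delta_j=(Y_j-Y_{j-1})/\tau_j$, this reads
\[
 \sum_{j=1}^n\frac{(t_n-t_{j-1})^{2-\alpha}-(t_{n-1}-t_{j-1})^{2-\alpha}}{\Gamma(3-\alpha)}(\delta_j-\delta_{j-1})
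 +\tau_nA\Big(\frac{t_{n-1}+t_n}2\Big)\frac{Y_{n-1}+Y_n}2=\int_{I_n}f.
\]
Each step is uniquely solvable. For uniform steps and constant $A$ this is exactly the L1 scheme of \cite{LWX}.

To \emph{rescale} an interval $[b,b+s]$ means to pass to $y(b+st)$, $s^\alpha A(b+st)$ and $s^\alpha f(b+st)$ on $[0,1]$, with $\tau/s$ in place of $\tau$. Rescaling and time reversal preserve \eqref{eq:A}. Until Theorem~\ref{thm:ode} we therefore take $T=1$ and $\tau\le1$.

For a parameter $0<\epsilon\le1$, let $H_r$ be $H$ with the norm $\nm v_r=\nm{(A(0)+\epsilon)^{r/2}v}$. No constant depends on $\epsilon$. A subscript $r$ on $[\cdot]$, $[\cdot]^*$ or $\Var$ means that $X=H_r$, but pairings are always those of $H$. Define
\[
 \E_\sigma(e;I)=\sup_{t\in I}\nm{e(t)}_\sigma+[\one_Ie']_{\sigma-1},\qquad\E_\sigma(e)=\E_\sigma(e;[0,1]).
\]

\subsection{Stability}
By \eqref{eq:A}, duality and interpolation, $A^{(k)}(t):H_r\to H_{r-2}$ and $(A(t)+\epsilon)^{-1}:H_{r-2}\to H_r$ are uniformly bounded for $0\le r\le2$. For $\sigma\in\{-1,0,1,2\}$ put
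\[
 M=(A+\epsilon)^{\sigma-1},\qquad G=AM=(A+\epsilon)^\sigma-\epsilon M.
\]
It follows that $M(t)$ is a bounded coercive form on $H_{\sigma-1}$ and $G(t)$ is a bounded nonnegative form on $H_\sigma$. Both are Lipschitz in $t$, and
\begin{equation}\label{eq:G}
 \nm v_\sigma^2\lesssim(Gv,v)+\epsilon\nm v_{\sigma-1}^2,\qquad\epsilon\nm v_{\sigma-1}^2\le\nm v_\sigma^2.
\end{equation}

\begin{lem}\label{lem:energy}
Let $t_m<t_n$ and $K\ge1$. Let $\chi:[0,1]\to[0,1]$ vanish on $[0,t_m)$ and satisfy $|\chi'|\le K$. Suppose that $v$ is supported in $[0,t_n]$, and that on $[t_m,t_n]$ the function $v$ is piecewise constant and $e$ is continuous and piecewise linear. Then
\begin{align*}
 \dual{\D^\gamma v,\bar\chi^2\bar Mv}&\ge c[\chi v]_{\sigma-1}^2-CK[v]_{\sigma-1}\nm v_{L^2(H_{\sigma-1})},\\
 2\int_{t_m}^{t_n}(\bar AQe,\bar\chi^2\bar Me')&\ge\chi_n^2(G_ne(t_n),e(t_n))-C\chi_{m+1}^2\nm{e(t_m)}_\sigma^2-CK\nm e_{L^2(t_m,t_n;H_\sigma)}^2,
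\end{align*}
where $\chi_j$ and $G_j$ are the midpoint values on $I_j$.
\end{lem}
\begin{proof}
With $B=(A(0)+\epsilon)^{(\sigma-1)/2}$ and $N=(B^{-1}MB^{-1})^{1/2}B$ we have $M=N^*N$. Both $N:H_{\sigma-1}\to H$ and its inverse are bounded and Lipschitz in $t$. The commutator of $\D^\gamma$ with $\chi N$ has a kernel of norm at most $CK(t-s)^{-\gamma}$, so its norm between the $L^2$ spaces is at most $CK$. Thus \eqref{eq:coer} and \eqref{eq:mult} give the first inequality without the bars. To restore them, use \eqref{eq:coer}, Lemma~\ref{lem:bv} and
\[
 \Var_{1-\sigma}\big((\bar\chi^2\bar M-\chi^2M)v\big)\lesssim K\nm v_{L^1(H_{\sigma-1})}.
\]

The left side of the second inequality equals
\[
 \sum_{j=m+1}^n\chi_j^2\big((G_je(t_j),e(t_j))-(G_je(t_{j-1}),e(t_{j-1}))\big).
\]
Sum by parts. The form $\chi_{j+1}^2G_{j+1}-\chi_j^2G_j$ has norm at most $CK(\tau_j+\tau_{j+1})$, and $\tau_j(\nm{e(t_{j-1})}_\sigma^2+\nm{e(t_j)}_\sigma^2)\le6\int_{I_j}\nm e_\sigma^2$. This proves the claim.
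\end{proof}

\begin{lem}\label{lem:stab}
Let $\sigma\in\{-1,0,1,2\}$. Let $Y$ be continuous and piecewise linear with $Q\D^\gamma Y'+\bar AQY=Q(F+g)$, where $g=0$ unless $\sigma=2$. Then
\[
 \E_\sigma(Y)\lesssim\nm{Y(0)}_\sigma+[F]^*_{\sigma-1}+\Var_0g.
\]
The same estimate holds for the solution of $\D^\gamma y'+Ay=F+g$.
\end{lem}
\begin{proof}
Let $b$ be a node and $\E=\E_\sigma(Y;[0,b])$. For each $t_n\le b$, test with $\one_{(0,t_n)}\bar MY'$. When $\sigma=2$, summation by parts bounds the term containing $g$ by $C\E\Var_0g$, because $\Var_{-2}(\bar MQg)\lesssim\Var_0g$. Also,
\[
 \epsilon\nm{Y_n}_{\sigma-1}^2\lesssim\nm{Y(0)}_\sigma^2+[\one_{(0,t_n)}Y']_{\sigma-1}^2.
\]
Lemma~\ref{lem:energy} with $m=0$ and $\chi=1$, together with \eqref{eq:G} and \eqref{eq:hardy}, now yields
\[
 \E^2\lesssim\nm{Y(0)}_\sigma^2+([F]^*_{\sigma-1}+\Var_0g)\E+b^{\gamma/2}\E^2.
\]
The last term can be absorbed if $b\le b_*$, a small constant. It does not occur if $b=t_1$, since $\bar M$ and $\bar G$ are then constant.

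The argument can be restarted at any node $b$. The initial value is then $Y(b)$, and $F$ becomes $F-\D^\gamma(\one_{(0,b)}Y')$, whose dual norm is at most $[F]^*_{\sigma-1}+\E_\sigma(Y;[0,b])$. Cut $[0,1]$ at nodes into $\mathcal O(1/b_*)$ intervals, each a single cell or of length at most $b_*$. Induction over these intervals proves the estimate. For $y$, omit $Q$ and the bars, and integrate by parts instead of summing.
\end{proof}

\subsection{Regularity}
For $k\in\mathbb Z$, let $W^k$ consist of the restrictions to $(-\infty,1)$ of the elements of $H^{k-\gamma/2}(\mathbb R;H)$ supported in $[0,\infty)$. The norm of $W^0$ is equivalent to $[\cdot]_0^*$, and $\D:W^{k+1}\to W^k$ is an isomorphism. For $j\ge0$ define $W^{k,j}$ by the norm $\sum_{i=0}^j\nm{t^ig}_{W^{k+i}}$.

Smooth multipliers are bounded on these spaces, and $C^j([0,1];H)\subset W^{0,j}$. If $k+j\ge1$, restriction maps $W^{k,j}$ into $C^{k+j-1}([1/2,1];H)$. The identity $\D^\beta t-t\D^\beta=\beta\D^{\beta-1}$ shows that $\D^\beta:W^{k,j}\to W^{k-l,j}$ is bounded for integers $l\ge\beta$.

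The Volterra operator $I+A\D^{-\alpha}$ is invertible on each $W^k$, so $S=(\D^\alpha+A)^{-1}$ is well defined. The next lemma gives bounds that are uniform in $A$.

\begin{lem}\label{lem:S}
For all $k\in\mathbb Z$ and $j\ge0$, $\nm{Sg}_{W^{k,j}}+\nm{ASg}_{W^{k,j}}\le C_{k,j}\nm g_{W^{k,j}}$.
\end{lem}
\begin{proof}
Put $Z=AS=I-\D^\alpha S$. Lemma~\ref{lem:stab} with $\sigma=1$ and \eqref{eq:coer} bound $Z$ on $W^0$. Direct calculation gives
\[
 \D Z-Z\D=Z_1:=(I-Z)A'A^{-1}Z,\qquad tZ-Zt=\alpha Z\D^{-1}(I-Z).
\]
All derivatives of $A'A^{-1}$ are bounded, by \eqref{eq:A}. So if $Z$ is bounded on $W^k$, then so is $Z_1$. The identities $Z=\D^{-1}(Z\D+Z_1)$ and $Z=(\D Z-Z_1)\D^{-1}$ then bound $Z$ on $W^{k+1}$ and $W^{k-1}$. This settles $j=0$. The second commutator gives the step from $j$ to $j+1$, since $\nm g_{W^{k,j+1}}=\nm g_{W^k}+\nm{tg}_{W^{k+1,j}}$. Finally, $S=\D^{-\alpha}(I-Z)$.
\end{proof}

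\begin{lem}\label{lem:reg}
Let $\epsilon=1$ and $\N(t)=\nm{y_0}+t\nm{y_1}+t^\alpha\nm f_{C^5}$. For $0\le k\le2$ and $0\le r\le2$, the solution of \eqref{eq:ode} satisfies
\[
 \nm{y^{(k)}(t)}_r\lesssim t^{-k-\alpha r/2}\N(t),\qquad\nm{y''(t)}_{-r}\lesssim t^{-2+\alpha r/2}\N(1).
\]
\end{lem}
\begin{proof}
We have $y=Sg$ with $g=\D^\alpha(y_0+ty_1)+f$ and $\nm g_{W^{-2,5}}\lesssim\N(1)$. Since $A(0)A^{-1}$ is a smooth multiplier, Lemma~\ref{lem:S} bounds $y^{(k)}(1)$ and $A(0)y^{(k)}(1)$ by $C\N(1)$. Rescaling $[0,t]$ and interpolating gives the first estimate.

Hence $w=f-Ay$ satisfies $\nm{w^{(k)}(t)}_{-2}\lesssim t^{-k}\N(1)$. Differentiating
\[
 y(t)-y_0-ty_1=\frac{t^\alpha}{\Gamma(\alpha)}\int_0^1(1-s)^{\alpha-1}w(ts)\,ds
\]
twice gives the second estimate for $r=2$. Interpolation gives the rest.
\end{proof}

\subsection{Localized errors}
We call $e$ a \emph{localized error} with residual $q$ if $e(0)=0$, $[e']_0<\infty$,
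\begin{equation}\label{eq:loc}
 Q\D^\gamma e'+\bar AQe=q,
\end{equation}
and there is a node $b\le5\tau$ beyond which $e$ is piecewise linear and $q=0$. Throughout this subsection $e$ is such a function, and we abbreviate
\[
 \E_\sigma(s)=\E_\sigma(e;[s,1]),\quad\E_\sigma=\E_\sigma(0),\quad\M_\sigma=\nm{\D^{-4}e}_{L^2(0,1;H_{\sigma-1})},\quad|q|=\nm q_{L^1(0,1;H_{-2})}.
\]

\begin{lem}[Interior estimate]\label{lem:int}
For $\sigma\in\{-1,0,1\}$ and $s\in\{1/4,1/2\}$,
\begin{align}
 \E_\sigma(s+1/4)&\lesssim\M_\sigma+\tau^2\E_\sigma+\tau^{(\alpha+1)/2}\E_{\sigma+1}(s),\label{eq:int1}\\
 \E_0(1/2)&\lesssim\M_0+\tau^2\E_0+\exp\big(-c/(\Lambda\tau^{\alpha+1})\big)\E_0.\label{eq:int2}
\end{align}
\end{lem}
\begin{proof}
Both estimates are trivial unless $\tau$ is small, which we assume. We first show that there is $p=p(\alpha)$ such that
\begin{equation}\label{eq:step}
 \E_\sigma(s+\omega)\le\tfrac18\E_\sigma(s)+C(\tau^{\alpha+1}/\omega)^{1/2}\E_{\sigma+1}(s)+C\omega^{-p}\M_\sigma
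\end{equation}
whenever $1/4\le s<s+\omega\le3/4$ and $\omega\ge8\tau$. Put
\[
 \ell=\nm e_{H^1(s,1;H_{\sigma-1})}+\M_\sigma,\qquad\Xi=\omega^{-8}\ell\,(\ell+\E_\sigma(s)).
\]

\emph{Step 1: the history.} Choose a smooth cutoff $\psi$ with $\psi=0$ on $[0,s]$, $\psi=1$ on $[s+\omega/4,1]$ and $|\psi^{(k)}|\lesssim\omega^{-k}$. Choose a node $t_m\in[s+3\omega/8,s+\omega/2]$, and set $v=(\psi e)'$. On $(t_m,1)$ we have $v=e'$, and \eqref{eq:loc} becomes
\begin{equation}\label{eq:cut}
 Q(\D^\gamma v+F)+\bar AQe=0,\qquad F(t)=\int_0^{s+\omega/4}\frac{(t-\xi)^{-\alpha-1}}{\Gamma(-\alpha)}(1-\psi(\xi))e(\xi)\,d\xi.
\end{equation}
Four integrations by parts give $\nm{F(t)}_{\sigma-1}\lesssim\omega^{-7}\M_\sigma$ there. By \eqref{eq:mult} and Lemma~\ref{lem:bv},
\[
 [v]_{\sigma-1}\lesssim\omega^{-2}(\ell+\E_\sigma(s)),\qquad\nm v_{L^2(H_{\sigma-1})}\lesssim\omega^{-1}\ell.
\]

\emph{Step 2: the $L^2$ norm.} In this step $\nm\cdot$ is the norm of $L^2(t_m,1;H_\sigma)$. Test \eqref{eq:cut} with $w=\one_{(t_m,1)}\bar MQe$. Since $[w]_{1-\sigma}\lesssim\Var_{1-\sigma}w\lesssim\ell$, \eqref{eq:coer} and \eqref{eq:G} give $\nm{Qe}^2\lesssim\omega\Xi$. For small $\tau$, interpolation of $H^1$ between $L^2$ and $H^{1+\gamma/2}$ on $(t_m,1)$ gives
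\[
 \nm{e-Qe}\le\tau\nm{e'}\le\tfrac12\nm e+C\tau^{1+\gamma/2}[\one_{(t_m,1)}e']_\sigma.
\]
As $2+\gamma=\alpha+1$, we obtain
\begin{equation}\label{eq:L2}
 \nm e_{L^2(t_m,1;H_\sigma)}^2\lesssim\omega\Xi+\tau^{\alpha+1}\E_{\sigma+1}(s)^2.
\end{equation}

\emph{Step 3: the energy.} Take $\chi=0$ on $[0,s+5\omega/8]$, $\chi=1$ on $[s+3\omega/4,1]$, and $\chi$ linear in between. For each $t_n\ge s+7\omega/8$, test \eqref{eq:cut} with $\one_{(0,t_n)}\bar\chi^2\bar Mv$. Here $\chi_{m+1}=0$ and $\chi_n=1$. Lemma~\ref{lem:energy}, applied to $\one_{(0,t_n)}v$ and $e$, together with \eqref{eq:G} and \eqref{eq:L2}, yields
\[
 \E_\sigma(s+\omega)^2\lesssim\Xi+\omega^{-1}\tau^{\alpha+1}\E_{\sigma+1}(s)^2.
\]
Interpolating the $H^5(s,1)$ norm of $\D^{-4}e$ between $L^2$ and $H^{5+\gamma/2}$ gives
\[
 \ell\lesssim\M_\sigma+\M_\sigma^{1-\vartheta}\E_\sigma(s)^\vartheta,\qquad\vartheta=5/(5+\gamma/2)<1.
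\]
By Young's inequality, $\Xi\le\kappa\,\E_\sigma(s)^2+C_\kappa\omega^{-2p}\M_\sigma^2$ for every $\kappa>0$, with $p=8/(1-\vartheta)$. This proves \eqref{eq:step}.

\emph{Step 4: iteration.} Let $s\in\{1/4,1/2\}$ and $\omega_*\ge8\tau$. Define
\[
 s_0=s+\tfrac14,\qquad s_k=s_{k-1}-\omega_*-\frac1{16k^2}\quad\text{for }1\le k\le k_*:=\lfloor1/(8\omega_*)\rfloor.
\]
All $s_k$ are at least $s$. With $\omega_*=8\tau$, repeated use of \eqref{eq:step} gives
\[
 \E_\sigma(s_0)\lesssim8^{-k_*}\E_\sigma+\sum_{k\ge1}8^{-k}\big(k\tau^{(\alpha+1)/2}\E_{\sigma+1}(s)+k^{2p}\M_\sigma\big),
\]
which implies \eqref{eq:int1}. For \eqref{eq:int2}, use $\E_1(s_k)\le(\Lambda+1)^{1/2}\E_0(s_k)$ and take $\omega_*=C_*(\tau+\Lambda\tau^{\alpha+1})$ with $C_*$ large. Then \eqref{eq:step} gives $\E_0(s_{k-1})\le\frac14\E_0(s_k)+Ck^{2p}\M_0$. Hence $\E_0(s_0)\lesssim4^{-k_*}\E_0+\M_0$, also when $k_*=0$, and \eqref{eq:int2} follows.
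\end{proof}

To estimate $\M_\sigma$, put
\[
 \Phi=\sup\big\{|\dual{\D^\gamma e',z-Qz}|:\ \nm{z'}_{L^\infty(0,1;H_2)}\le1\big\}.
\]

\begin{lem}\label{lem:dual}
If $\sigma=-1$, or if $\epsilon=1$ and $\sigma\in\{0,1\}$, then $\M_\sigma\lesssim\Phi+\tau^2(\E_\sigma+\E_0)+|q|$.
\end{lem}
\begin{proof}
Let $\nm\phi_{L^2(H_{1-\sigma})}=1$ and $\varphi=\D_{1-}^{-4}\phi$, and solve $\D_{1-}^\alpha z+Az=\varphi$. We claim that
\[
 \nm z_{C^3([0,1];H_2)}+\nm{(Az)'}_{L^\infty(H_{1-\sigma})}\lesssim1.
\]
If $\epsilon=1$, then $\nm\phi_{L^2(H)}\le1$, and the bound for $z$ is Lemma~\ref{lem:S} on $W^4$ with time reversed. If $\sigma=-1$, apply that lemma to $z-\D_{1-}^{-\alpha}\varphi$, whose source is $-A\D_{1-}^{-\alpha}\varphi$. In both cases $z$ and its first three derivatives vanish at $1$, so $Az=\varphi-\D_{1-}^\alpha z$ gives the bound for $(Az)'$.

Now $\dual{\D^{-4}e,\phi}=\dual{\D^\gamma e',z}+\dual{e,Az}$. Subtracting \eqref{eq:loc} tested with $Qz$, we find
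\[
 \dual{\D^{-4}e,\phi}=\dual{\D^\gamma e',z-Qz}+\dual{e-Qe,Az-Q(Az)}+\dual{e,Q((A-\bar A)z)}+\dual{q,z}.
\]
The midpoint rule gives $\nm{Q((A-\bar A)z)}\lesssim\tau^2$. The four terms are therefore bounded by multiples of $\Phi$, $\tau^2\E_\sigma$, $\tau^2\E_0$ and $|q|$.
\end{proof}

\begin{lem}\label{lem:key}
Let $\epsilon=1$ and $R(e)=\tau^{2-\alpha/2}\E_{-1}+\tau^{3-\alpha}\E_0+|q|$. Then
\[
 \nm{e(1)}\lesssim R(e)+\min\Big\{\exp\big(-c/(\Lambda\tau^{\alpha+1})\big)\E_0,\ \tau^{(\alpha+1)/2}\E_1,\ \tau^{\alpha+1}\E_2\Big\}.
\]
\end{lem}
\begin{proof}
For every $\epsilon\in(0,1]$, Lemma~\ref{lem:cons} with $s=1$ gives $\Phi\lesssim\tau^{(3-\alpha)/2}\E_{-1}$. By Lemma~\ref{lem:dual} and \eqref{eq:int1},
\[
 \E_{-1}(1/2)\lesssim\tau^{(3-\alpha)/2}\E_{-1}+\tau^{(\alpha+1)/2}\E_0+|q|.
\]
Let $s>5\tau$ be a node. Rescale $[0,s]$ and apply this estimate with $\epsilon=s^\alpha$. Relative to the original norms with $\epsilon=1$, the energies of index $\sigma$ are multiplied by $s^{\alpha\sigma/2}$, and $|q|$ is multiplied by $s^{-1}$. Thus
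\begin{equation}\label{eq:dyadic}
 s^{1/2}[\one_{(s/2,s)}e']_{-2}\lesssim\tau^{1/2}(\tau/s)^{1-\alpha/2}\E_{-1}+\tau^{(\alpha+1)/2}\E_0+s^{\gamma/2}|q|.
\end{equation}
Let $s_0=1$, let $s_{k+1}$ be the first node not less than $s_k/2$, and stop at the first $s_K\le5\tau$. Then $s_{k+1}\le0.7s_k$, so $K\lesssim1+|\ln\tau|$. Split $e'$ at these nodes and apply Lemma~\ref{lem:cons} to each piece. Using \eqref{eq:dyadic},
\begin{align*}
 \Phi&\lesssim\tau^{(3-\alpha)/2}\Big(\tau^{1/2}\E_{-1}+\sum_{k<K}s_k^{1/2}[\one_{(s_k/2,s_k)}e']_{-2}\Big)\\
 &\lesssim\tau^{2-\alpha/2}\E_{-1}+K\tau^2\E_0+|q|\lesssim R(e).
\end{align*}
Lemma~\ref{lem:dual} now gives $\M_0\lesssim R(e)$ and $\M_1\lesssim R(e)+\tau^2\E_1$. The first bound in the minimum follows from \eqref{eq:int2}. By \eqref{eq:int1} and $\E_1\le\E_2$,
\[
 \E_0(3/4)\lesssim R(e)+\tau^{(\alpha+1)/2}\E_1(1/2),\qquad\E_1(1/2)\lesssim R(e)+\tau^{(\alpha+1)/2}\E_2.
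\]
These give the other two.
\end{proof}

\subsection{Convergence}
\begin{thm}\label{thm:ode}
Assume \eqref{eq:A} and $f\in W^{1,1}(0,t_n;H)$. On any grid, if $\max_{j\le n}\tau_j\le\tau\le t_n$, then
\begin{align*}
 \nm{y(t_n)-Y_n}\lesssim{}&(\tau/t_n)^{3-\alpha}\big(\nm{y_0}+t_n\nm{y_1}+t_n^\alpha\nm{f(0)}\big)
 +\tau^{3-\alpha}\int_0^{t_n}(t_n+\tau-s)^{2\alpha-3}\nm{f'(s)}\,ds\\
 &+\min\Big\{\exp\Big(-\frac{ct_n}{\Lambda\tau^{\alpha+1}}\Big)\nm{y_0},\ \frac{\tau^{\alpha+1}}{t_n}\nm{A(0)y_0}\Big\}.
\end{align*}
\end{thm}
\begin{proof}
Rescale so that $t_n=1$, and take $\epsilon=1$. In Steps 1--4 we let $f=\one_{(s_*,1)}f_0$ with $f_0\in H$ and $0\le s_*\le\tau$, and put $\N=\nm{y_0}+\nm{y_1}+\nm{f_0}$. We shall prove
\begin{equation}\label{eq:goal}
 \nm{y(1)-Y(1)}\lesssim\tau^{3-\alpha}\N+\min\big\{\exp(-c/(\Lambda\tau^{\alpha+1}))\nm{y_0},\ \tau^{\alpha+1}\nm{y_0}_2\big\}.
\end{equation}
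By Lemma~\ref{lem:stab} we may assume $\tau\le1/10$. By linearity we may assume that only one of $y_0,y_1,f_0$ is nonzero. Translation by $s_*$ shows that Lemma~\ref{lem:reg} applies for $t\ge2\tau$, with $\nm{f_0}$ in place of $\nm f_{C^5}$.

\emph{Step 1: decomposition.} The error $e=y-Y$ satisfies \eqref{eq:loc} with $q=Q((\bar A-A)y)$. Cut $[0,1]$ at nodes into blocks $J_j=[b_j,b_{j+1}]$, $j\ge0$, with $2\tau\le|J_j|\le5\tau$. Let $\eta$ be $y$ minus its nodal interpolant, and put
\[
 \eta_j=\one_{J_j}\eta,\qquad q_j=\one_{J_j}q,\qquad g_j=q_j-\bar AQ\eta_j.
\]
Let $\Theta_j$ be the continuous piecewise linear solution of
\[
 Q\D^\gamma\Theta_j'+\bar AQ\Theta_j=g_j-Q\D^\gamma\eta_j',\qquad\Theta_j(0)=0,
\]
and set $e_j=\eta_j+\Theta_j$. By uniqueness, $e=\sum_je_j$. Each $e_j$ vanishes on $[0,b_j]$, has residual $q_j$, and becomes a localized error when $[b_j,1]$ is rescaled.

For $j\ge1$ put $d_r=\sup_{J_j}\nm{y''}_r$ and $m_r=\max_{k\le2}\sup_{J_j}\nm{y^{(k)}}_r$. Then $\Var_r\eta_j'\lesssim\tau d_r$. On each cell $I_i\subset J_j$ we have $\nm{g_j}_{r-2}\lesssim\tau_i^2m_r$ for $0\le r\le2$. In particular $\Var_0g_j\lesssim\tau^2m_2$. Lemmas \ref{lem:bv} and \ref{lem:stab} and \eqref{eq:hardy} give
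\begin{equation}\label{eq:block}
 \E_\sigma(e_j)\lesssim\tau^{2-\alpha/2}d_{\sigma-1}+\tau^2d_\sigma+
 \begin{cases}\tau^{2+\alpha/2}m_{\sigma+1},&\sigma=-1,0,\\ \tau^2m_2,&\sigma=2.\end{cases}
\end{equation}

\emph{Step 2: blocks with $0<b_j\le1/2$.} Here $t$ is comparable to $j\tau$ on $J_j$, and rescaling $[b_j,1]$ changes all norms by bounded factors. Lemma~\ref{lem:reg} and \eqref{eq:block} give
\begin{gather*}
 \E_{-1}(e_j)\lesssim\tau^{\alpha/2}j^{\alpha-2}\N,\qquad\E_0(e_j)\lesssim j^{\alpha/2-2}\N,\\
 \E_2(e_j)\lesssim j^{\alpha/2-2}\big(\nm{y_0}_2+\tau^{1-\alpha}\nm{y_1}+\nm{f_0}\big).
\end{gather*}
For the term $\nm{y_0}_2$ we applied Lemma~\ref{lem:reg} to $y-y_0$, which has the smooth source $-Ay_0$. Also $|q_j|\lesssim\tau^3\sup_{J_j}(\nm y+\nm{y'})\lesssim\tau^2j^{-1}\N$. Since $\sum_jj^{\alpha/2-2}<\infty$ and $\sum_{j\le1/\tau}j^{\alpha-2}\lesssim\tau^{1-\alpha}$, we get $\sum_jR(e_j)\lesssim\tau^{3-\alpha}\N$.

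Apply Lemma~\ref{lem:key}, using its first or third bound for $y_0$, and its third bound for $y_1$ and $f_0$. The sum of $\nm{e_j(1)}$ over these blocks is then bounded as in \eqref{eq:goal}.

\emph{Step 3: blocks with $b_j>1/2$.} Now $m_2\lesssim\N$. Put $s=1-b_j$ and rescale $[b_j,1]$, again with $\epsilon=1$. The new spatial norms of index at most $2$ are bounded by a multiple of the old norm $\nm\cdot_2$. Rescaling multiplies $y''$ by $s^2$, and $g_j$ and $q_j$ by $s^\alpha\le1$. The argument for \eqref{eq:block} therefore gives, in the new variables,
\[
 \E_{-1}\le\E_0\le\E_2\lesssim s^2(\tau/s)^{2-\alpha/2}\N,\qquad|q_j|\lesssim s^2(\tau/s)^3\N.
\]
By Lemma~\ref{lem:key}, $\nm{e_j(1)}\lesssim\tau^{4-\alpha}(1-b_j)^{\alpha-2}\N$. The sum over these blocks is at most $C\tau^{3-\alpha}\N$.

\emph{Step 4: the first block.} On $J_0$ we have $e_0=y-Y$. Restarting Lemma~\ref{lem:stab} at $b_1$ shows that $\E_\sigma(e_0)\lesssim\E_\sigma(y-Y;J_0)$. On $J_0$ we apply that lemma to $y$ and $Y$ separately, with the source
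\[
 F=f+t^{-\gamma}y_1/\Gamma(1-\gamma),\qquad\nm{F(t)}\lesssim t^{-\gamma}\N.
\]
The case $\sigma=0$ gives $\E_0(e_0)\lesssim\N$ and $|q_0|\lesssim\tau^2\sup_{J_0}\nm y\lesssim\tau^2\N$. The functions $y-y_0$ and $Y-y_0$ have sources bounded by $Ct^{-\gamma}\N$ in $H_{-2}$. By \eqref{eq:hardy}, $\E_{-1}(e_0)\lesssim\tau^{1-\alpha/2}\N$. Hence $R(e_0)\lesssim\tau^{3-\alpha}\N$. This used only the pointwise bound on $F$.

If $y_1=0$, Lemma~\ref{lem:stab} with $g=f$ gives $\E_2(e_0)\lesssim\nm{y_0}_2+\nm{f_0}$, and Lemma~\ref{lem:key} bounds $e_0(1)$ as required.

If $y_0=f_0=0$, put $\kappa=\tau^{1+1/\alpha}$ and split $F=\one_{(0,\kappa)}F+\one_{(\kappa,1)}F$. This splits $e_0$ into two localized errors, each with $R\lesssim\tau^{3-\alpha}\nm{y_1}$. By Lemma~\ref{lem:stab}, the first has $\E_1\lesssim\kappa^{1-\alpha/2}\nm{y_1}$ and the second has $\E_2\lesssim\kappa^{1-\alpha}\nm{y_1}$. Since $\tau^{\alpha+1}=\kappa^\alpha$, Lemma~\ref{lem:key} gives
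\[
 \nm{e_0(1)}\lesssim(\tau^{3-\alpha}+\kappa)\nm{y_1}\lesssim\tau^{3-\alpha}\nm{y_1},
\]
where we used $\alpha+1/\alpha\ge2$. This proves \eqref{eq:goal}.

\emph{Step 5: general $f$.} Write $f=f(0)+\int_0^1\one_{(s,1)}f'(s)\,ds$. If $t_i\le s<t_{i+1}$, the exact and discrete solutions with zero initial data and source $\one_{(s,1)}f'(s)$ vanish on $[0,t_i]$. Rescale $[t_i,1]$ and put $l=1-t_i$. By \eqref{eq:goal}, their difference at $1$ is at most
\[
 Cl^\alpha\min\{1,\tau/l\}^{3-\alpha}\nm{f'(s)}\lesssim\tau^{3-\alpha}(1+\tau-s)^{2\alpha-3}\nm{f'(s)}.
\]
Integrate in $s$, use $\nm{y_0}_2\le\nm{A(0)y_0}+\nm{y_0}$, and undo the initial rescaling.
\end{proof}

\subsection{Lower bounds}
The next result shows that the exponential term is present and that the order $3-\alpha$ cannot be raised.

\begin{thm}\label{thm:lower}
Let $H=\mathbb R$, $A=\lambda>0$, $y_0=1$, $y_1=f=0$ and $t_n=n\tau$ for all $n\ge0$. Put $\mu=\lambda\tau^\alpha/2$. There are $\mu_0$ and $C$, depending only on $\alpha$, such that
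\begin{equation}\label{eq:low1}
 |Y_n|\ge\tfrac12e^{-Cn/\mu}-C\mu^{-1}n^{-\alpha}\qquad(\mu\ge\mu_0,\ n\ge1).
\end{equation}
Moreover, there is $c_\alpha\ne0$ such that, for fixed $\lambda$ and $\tau\to0$,
\begin{equation}\label{eq:low2}
 \tau\sum_{n\ge1}e^{-t_n}(Y_n-y(t_n))=\frac{c_\alpha\lambda}{(1+\lambda)^2}\tau^{3-\alpha}+\mathcal O(\tau^2).
\end{equation}
\end{thm}
\begin{proof}
As in \cite[Section 3]{LWX}, the scheme gives
\[
 \widetilde Y(\zeta):=\sum_{n\ge0}Y_n\zeta^n=\frac{\mu+\Psi(\zeta)/(1-\zeta)}{\mu(1+\zeta)+\Psi(\zeta)},\qquad
 \Psi(\zeta)=\frac{(1-\zeta)^3}{\zeta}\,\frac{\operatorname{Li}_{\alpha-2}(\zeta)}{\Gamma(3-\alpha)}.
\]
The polylogarithm is analytic off $[1,\infty)$, and
\begin{equation}\label{eq:Li}
 \frac{\operatorname{Li}_{\alpha-2}(e^{-z})}{\Gamma(3-\alpha)}=z^{\alpha-3}+c_\alpha+\mathcal O(z)\quad(z\to0),\qquad
 c_\alpha=-2\sin\frac{\alpha\pi}2\sum_{k\ge1}(2k\pi)^{\alpha-3};
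\end{equation}
see \cite[Section 3.1]{LWX}. Hence $|\Psi(\zeta)|\lesssim|1-\zeta|^\alpha$ on the slit disc $\mathcal D=\{|\zeta|<2\}\setminus[1,2)$.

For large $\mu$, Rouch\'e's theorem shows that $\widetilde Y$ has exactly one pole $\zeta_*$ in $\mathcal D$. It satisfies $\zeta_*=-1+\mathcal O(1/\mu)$, and the residue is $1+\mathcal O(1/\mu)$. On $\partial\mathcal D$,
\[
 \Big|\widetilde Y-\frac1{1+\zeta}\Big|=\Big|\frac{2\zeta\Psi}{(1-\zeta^2)(\mu(1+\zeta)+\Psi)}\Big|\lesssim\mu^{-1}|1-\zeta|^{\alpha-1}.
\]
The integral of $\zeta^{-n-1}/(1+\zeta)$ over $\partial\mathcal D$ is zero. The residue theorem therefore gives
\[
 Y_n=-(1+\mathcal O(1/\mu))\zeta_*^{-n-1}+\mathcal O(\mu^{-1}n^{-\alpha}),
\]
and \eqref{eq:low1} follows.

Next take $\zeta=e^{-\tau}$. By \eqref{eq:Li}, $\rho:=2\tau^{-\alpha}\Psi(\zeta)/(1+\zeta)=1+c_\alpha\tau^{3-\alpha}+\mathcal O(\tau^2)$, and
\[
 \tau\big(\widetilde Y(\zeta)-\tfrac12\big)=\frac\tau2\,\frac{\lambda\tanh(\tau/2)+\rho\coth(\tau/2)}{\lambda+\rho}=\frac\rho{\lambda+\rho}+\mathcal O(\tau^2).
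\]
The corresponding sum for $y$ is the trapezoidal rule for $\int_0^\infty e^{-t}y\,dt=1/(1+\lambda)$. Its error is $\mathcal O(\tau^2)$, because $(e^{-t}y)''$ is integrable. Subtracting proves \eqref{eq:low2}.
\end{proof}

\section{The full discretization}\label{sec:full}
Let $V_h\subset H_0^1(\Omega)$, $V_h\ne\{0\}$, be the continuous piecewise linear finite element space on a shape-regular, quasi-uniform triangulation of size $h$. Let $P_h$ be the $L^2$ projection onto $V_h$. Define $\mathcal A(t)=-\operatorname{div}(a(\cdot,t)\nabla\,\cdot\,)$, and define $A_h(t):V_h\to V_h$ by $(A_hv_h,w_h)=(a\nabla v_h,\nabla w_h)$.

From now on $\nm\cdot$ is the norm of $L^2(\Omega)$, and $\dot H^r$ is the domain of the power $(-\Delta)^{r/2}$ of the Dirichlet Laplacian. By convexity, every $\mathcal A(t)$ has domain $\dot H^2=H^2(\Omega)\cap H_0^1(\Omega)$. Constants may depend on $\alpha$, $\Omega$, $T$, $a$ and the regularity of the triangulation. They are independent of $h$, the time grid and the data.

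\begin{discr}\label{d:full}
Find a continuous piecewise linear $U:[0,T]\to V_h$ with $U(0)=P_hu_0$ and
\[
 Q\D^\gamma(U'-P_hu_1)+\bar A_hQU=QP_hf.
\]
Write $U_n=U(t_n)$.
\end{discr}

The following facts are familiar from parabolic problems; compare \cite{Tho}.

\begin{lem}\label{lem:fem}
For each $k\ge0$ and all $s,t\in[0,T]$,
\begin{gather*}
 \nm{A_h^{(k)}(t)v_h}\lesssim\nm{A_h(s)v_h}\lesssim h^{-2}\nm{v_h},\qquad\nm{A_h(0)P_hw}\lesssim\nm w_{\dot H^2},\\
 \nm{\partial_t^k(\mathcal A^{-1}-A_h^{-1}P_h)g}\lesssim h^2\nm g.
\end{gather*}
\end{lem}
\begin{proof}
The inverse inequality and integration by parts give, for every $w\in\dot H^2$,
\[
 \nm{A_h^{(k)}(t)v_h}\lesssim h^{-1}\nm{v_h-w}_{H^1}+\nm w_{H^2}.
\]
The first three bounds follow by taking, in turn, $w=\mathcal A(s)^{-1}A_h(s)v_h$ (whose Ritz projection at time $s$ is $v_h$), $w=0$, and $v_h=P_hw$.

Let $\nm g=1$ and $\rho=(\mathcal A^{-1}-A_h^{-1}P_h)g$. Differentiating the Galerkin orthogonality gives
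\[
 \sum_{i=0}^k\binom ki(\partial_t^ia\,\nabla\rho^{(k-i)},\nabla v_h)=0\qquad(v_h\in V_h).
\]
The time derivatives of $\mathcal A^{-1}g$ are bounded in $\dot H^2$, so C\'ea's argument and induction give $\nm{\rho^{(k)}}_{H^1}\lesssim h$. Now take $v_h=w-(w-P_hw)$ with $w=\mathcal A^{-1}\rho^{(k)}$, and integrate by parts in the terms containing only $w$. This gives $\nm{\rho^{(k)}}\lesssim h^2+\sum_{i<k}\nm{\rho^{(i)}}$, and induction completes the proof.
\end{proof}

Thus $A_h$ satisfies \eqref{eq:A} uniformly in $h$, with $\Lambda\lesssim h^{-2}$. Let $u_h$ solve \eqref{eq:ode} with operator $A_h$ and data $P_hu_0$, $P_hu_1$, $P_hf$.

\begin{lem}\label{lem:space}
For $0<t\le T$,
\[
 \nm{(u-u_h)(t)}\lesssim h^2\big(t^{-\alpha}\nm{u_0}+t^{1-\alpha}\nm{u_1}+\nm{f(0)}+\nm{f'}_{L^1(0,t;L^2(\Omega))}\big).
\]
\end{lem}
\begin{proof}
By superposition and translation, as in Step 5 above, it suffices to treat constant $f$. Rescale $[0,t]$. Then \eqref{eq:model} reads $\D^\alpha u+\mathcal Au=g$, where, with values in $L^2(\Omega)$,
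\[
 \nm g_{W^{-2,5}}\lesssim\N:=\nm{u_0}+t\nm{u_1}+t^\alpha\nm{f(0)}.
\]
Let $S_h=(\D^\alpha+A_h)^{-1}$, so that $u_h=S_hP_hg$. By Lemma~\ref{lem:S}, $u_h$ and $A_hu_h$ are bounded by $C\N$ in $W^{-2,5}$. By the last estimate of Lemma~\ref{lem:fem}, weak limits as $h\to0$ give a solution $u$ with $\nm{\mathcal Au}_{W^{-2,5}}\lesssim\N$. It is unique, since the same construction solves the time-reversed problem for smooth sources.

Put $\rho=(\mathcal A^{-1}-A_h^{-1}P_h)\mathcal Au$. After rescaling, this multiplier and its derivatives have norm $\mathcal O(h^2t^{-\alpha})$. Hence $\nm\rho_{W^{-2,5}}\lesssim h^2t^{-\alpha}\N$. The equations for $u$ and $u_h$ give
\[
 u-u_h=\rho-S_hP_h\D^\alpha\rho.
\]
Lemma~\ref{lem:S} bounds this by $Ch^2t^{-\alpha}\N$ in $W^{-4,5}$, and that norm controls the value at the right endpoint.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
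Let $u_0,u_1\in L^2(\Omega)$ and $f\in W^{1,1}(0,t_n;L^2(\Omega))$. For every time grid and every $h$, if $\max_{j\le n}\tau_j\le\tau\le t_n$, then
\begin{equation}\label{eq:main}
\begin{aligned}
 \nm{u(t_n)-U_n}\lesssim{}&\big(\tau^{3-\alpha}t_n^{\alpha-3}+h^2t_n^{-\alpha}\big)\big(\nm{u_0}+t_n\nm{u_1}+t_n^\alpha\nm{f(0)}\big)\\
 &+\int_0^{t_n}\big(\tau^{3-\alpha}(t_n+\tau-s)^{2\alpha-3}+h^2\big)\nm{f'(s)}\,ds+\mathcal R_n.
\end{aligned}
\end{equation}
Here one may take either
\[
 \mathcal R_n=\exp\Big(-\frac{ch^2t_n}{\tau^{\alpha+1}}\Big)\nm{u_0}
 \qquad\text{or}\qquad
 \mathcal R_n=\Big(\frac{\tau^{\alpha+1}}{t_n}\Big)^{r/2}\nm{u_0}_{\dot H^r}\quad(0\le r\le2).
\]
In particular, $\mathcal R_n$ can be omitted if $(3-\alpha)\tau^{\alpha+1}\ln(t_n/\tau)\le ch^2t_n$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:ode} and Lemmas \ref{lem:fem} and \ref{lem:space} give the first choice of $\mathcal R_n$, and the second for $r=0$ and $r=2$. For general $r$, split the eigenfunction expansion of $u_0$ with respect to $-\Delta$ at the level $t_n/\tau^{\alpha+1}$. Use $r=2$ for the lower part and $r=0$ for the upper part.
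\end{proof}

\begin{rem}
On the graded grid $t_j=T(j/J)^\varrho$ with $\varrho\ge1$, one can take $\tau\le\varrho t_n/n$. For example, if $u_0=0$ and $f$ is Lipschitz in time, the temporal part of \eqref{eq:main} is $\mathcal O(n^{\alpha-3}t_n)$. For $\varrho\ge3-\alpha$ this is $\mathcal O(J^{\alpha-3})$ uniformly over all nodes.
\end{rem}

Neither form of $\mathcal R_n$ can be improved, apart from the constants.

\begin{thm}\label{thm:sharp}
Let $a$ be the identity, $u_1=f=0$, $t_j=j\tau$ and $t_n=1$. Then
\begin{equation}\label{eq:sharp1}
 \sup_{\nm{u_0}=1}\nm{u(1)-U_n}\ge\tfrac12\exp(-Ch^2/\tau^{\alpha+1})-Ch^2.
\end{equation}
For $0\le r\le2$ and all sufficiently small $\tau$,
\begin{equation}\label{eq:sharp2}
 \liminf_{h\to0}\ \sup_{\nm{u_0}_{\dot H^r}=1}\nm{u(1)-U_n}\ge c\,\tau^{(\alpha+1)r/2}.
\end{equation}
\end{thm}
\begin{proof}
Let $u_0$ be a normalized eigenfunction for the largest eigenvalue $\lambda$ of $A_h$, which is comparable to $h^{-2}$. Lemmas \ref{lem:reg} and \ref{lem:space} give $\nm{u(1)}\lesssim\lambda^{-1}+h^2\lesssim h^2$. If $\mu=\lambda\tau^\alpha/2\ge\mu_0$, then \eqref{eq:low1} gives \eqref{eq:sharp1}. Otherwise $\tau^\alpha\lesssim h^2$, and the right side of \eqref{eq:sharp1} is negative for large $C$.

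By Weyl's law, $-\Delta$ has an eigenvalue $\lambda$ comparable to $\tau^{-\alpha-1}$. Let $u_0$ be a corresponding eigenfunction with $\nm{u_0}=1$. The scalar solution $Y_n(\lambda)$ is a rational function of $\lambda$ that is bounded on $[0,\infty)$, and $A_h^{-1}P_h\to(-\Delta)^{-1}$ in norm. Hence $U_n\to Y_n(\lambda)u_0$ as $h\to0$. Since $\mu$ is comparable to $n$, \eqref{eq:low1} gives $|Y_n(\lambda)|\ge c$, whereas $\nm{u(1)}\lesssim\lambda^{-1}$. Dividing by $\nm{u_0}_{\dot H^r}=\lambda^{r/2}$ proves \eqref{eq:sharp2}.
\end{proof}

\begin{rem}
In the setting of Theorem~\ref{thm:sharp}, let $h,\tau\to0$. The error tends to zero uniformly over the unit ball of $L^2(\Omega)$ if and only if $\tau^{\alpha+1}/h^2\to0$. A bound $\mathcal O(\tau^{3-\alpha}+h^2)$ over that ball forces $\tau^{\alpha+1}|\ln\tau|\lesssim h^2$: this follows from \eqref{eq:sharp1} if $h^2\le\tau$, and is trivial otherwise. The same bound holds over the unit ball of $\dot H^r$, with no relation between $h$ and $\tau$, exactly when $(\alpha+1)r/2\ge3-\alpha$.
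\end{rem}

\begin{rem}
This threshold agrees with Experiment 3 of \cite{LWX}. There $\tau=2^{-5}$, and for $\alpha=1.2,1.4,1.8$ the error of the L1 scheme first exceeds $0.1$ at $h=2^{-5},2^{-6},2^{-7}$. The corresponding values of $\tau^{(\alpha+1)/2}$ are $2^{-5.5},2^{-6},2^{-7}$.
\end{rem}

When $a$ is independent of time, $\mathcal R_n$ can be eliminated by treating the high frequencies of $u_0$ asymptotically.

\begin{thm}\label{thm:corr}
Let $a$ be independent of $t$, let $\tau$ be the largest step of the grid, and put $X=\tau^\alpha A_h$. Let $U^*$ be given by Discretization~\ref{d:full} with the initial value $(I+X^2)^{-1}P_hu_0$, and set
\[
 \widetilde U_n=U_n^*+\frac{(\tau/t_n)^\alpha}{\Gamma(1-\alpha)}X(I+X^2)^{-1}P_hu_0.
\]
Then for $t_n\ge\tau$ the error $u(t_n)-\widetilde U_n$ satisfies \eqref{eq:main} with $\mathcal R_n=0$.
\end{thm}
\begin{proof}
Only the temporal error caused by $u_0$ needs attention. Consider an eigenvalue $\lambda$ of $A_h$, and put $x=\lambda\tau^\alpha$. For the fraction $1/(1+x^2)$ of this mode, apply Theorem~\ref{thm:ode} with $H=\mathbb R$ and $\Lambda=\lambda$. Its exponential term is
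\[
 (1+x^2)^{-1}\exp(-ct_n/(x\tau))\lesssim(\tau/t_n)^2.
\]
The remaining fraction $x^2/(1+x^2)$ evolves exactly by the Mittag-Leffler factor $E_{\alpha,1}(-\xi)$, where $\xi=\lambda t_n^\alpha$. The correction replaces this factor by $1/(\Gamma(1-\alpha)\xi)$. The difference is $\mathcal O(\xi^{-2})$ for all $\xi>0$, by the asymptotic expansion in \cite[Theorem 1.4]{Pod}. The resulting error is at most $Cx^2\xi^{-2}=C(\tau/t_n)^{2\alpha}$. Both contributions are $\mathcal O((\tau/t_n)^{3-\alpha})$ uniformly in $\lambda$.
\end{proof}

\section{Conclusion}\label{sec:con}
The L1 scheme keeps its order $3-\alpha$ for nonsmooth data on arbitrary time grids and with time-dependent coefficients. This answers both questions raised in \cite{LWX}. The only obstruction is the slow damping of high frequencies in $u_0$, and it is governed by $\tau^{\alpha+1}/h^2$ rather than $\tau^\alpha/h^2$.

Our lower bounds use uniform grids, so specially designed grids may damp these frequencies faster. We have not treated the second-order modified scheme of \cite{LWX}, nor sought the minimal regularity of $a$ in time.

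\begin{thebibliography}{99}\small
\bibitem{COV} D. Cen, C. Ou and S. Vong, Mathematical analysis and symmetric fractional-order reduction method for diffusion-wave equations, arXiv:2604.05361.
\bibitem{ER} V. J. Ervin and J. P. Roop, Variational formulation for the stationary fractional advection dispersion equation, Numer. Methods Partial Differential Equations 22 (2006).
\bibitem{JLZa} B. Jin, R. Lazarov and Z. Zhou, An analysis of the L1 scheme for the subdiffusion equation with nonsmooth data, IMA J. Numer. Anal. 36 (2016).
\bibitem{JLZb} B. Jin, R. Lazarov and Z. Zhou, Two fully discrete schemes for fractional diffusion and diffusion-wave equations with nonsmooth data, SIAM J. Sci. Comput. 38 (2016).
\bibitem{JLiZ} B. Jin, B. Li and Z. Zhou, Subdiffusion with a time-dependent coefficient: analysis and numerical solution, Math. Comp. 88 (2019).
\bibitem{KM} N. Kopteva and X. Meng, Error analysis for a fractional-derivative parabolic problem on quasi-graded meshes using barrier functions, SIAM J. Numer. Anal. 58 (2020).
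\bibitem{LWX} B. Li, T. Wang and X. Xie, Analysis of the L1 scheme for fractional wave equations with nonsmooth data, arXiv:1908.09145.
\bibitem{LM} J.-L. Lions and E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.
\bibitem{LLX} H. Luo, B. Li and X. Xie, Convergence analysis of a Petrov--Galerkin method for fractional wave problems with nonsmooth data, J. Sci. Comput. 80 (2019).
\bibitem{LR} M. Luskin and R. Rannacher, On the smoothing property of the Crank--Nicolson scheme, Applicable Anal. 14 (1982).
\bibitem{LV} P. Lyu and S. Vong, A symmetric fractional-order reduction method for direct nonuniform approximations of semilinear diffusion-wave equations, arXiv:2101.09678.
\bibitem{MM} W. McLean and K. Mustapha, A second-order accurate numerical method for a fractional wave equation, Numer. Math. 105 (2007).
\bibitem{Mus} K. Mustapha, FEM for time-fractional diffusion equations, novel optimal error analyses, Math. Comp. 87 (2018).
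\bibitem{NS} J. A. Nitsche and A. H. Schatz, Interior estimates for Ritz--Galerkin methods, Math. Comp. 28 (1974).
\bibitem{Pod} I. Podlubny, Fractional Differential Equations, Academic Press, 1999.
\bibitem{SSS} J. Shen, M. Stynes and Z.-Z. Sun, Two finite difference schemes for multi-dimensional fractional wave equations with weakly singular solutions, Comput. Methods Appl. Math. 21 (2021).
\bibitem{SOG} M. Stynes, E. O'Riordan and J. L. Gracia, Error analysis of a finite difference method on graded meshes for a time-fractional diffusion equation, SIAM J. Numer. Anal. 55 (2017).
\bibitem{SCZ} H. Sun, Y. Chen and X. Zhao, Error estimate of the nonuniform L1 type formula for the time fractional diffusion-wave equation, arXiv:2302.14562.
\bibitem{SW} Z.-Z. Sun and X. Wu, A fully discrete difference scheme for a diffusion-wave system, Appl. Numer. Math. 56 (2006).
\bibitem{Tho} V. Thom\'ee, Galerkin Finite Element Methods for Parabolic Problems, 2nd ed., Springer, 2006.
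\end{thebibliography}
\end{document}
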